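\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}\Large
The asymptotic spectrum of non Hermitian perturbations of
Hermitian and Jacobi matrix sequences: a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Golinskii and Serra-Capizzano proved that a bounded Hermitian matrix
sequence keeps its eigenvalue distribution under every bounded complex
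perturbation of trace norm $o(n)$. We give a short proof which uses only
the Schur triangular form and the uniform continuity of the test function.
It needs no polynomial approximation, no majorization and, unlike the later
arguments of Hoffman--Wielandt type, no matching of the eigenvalues. The
same inequality gives the strong clustering theorems, now for arbitrary
closed sets, and the applications to Jacobi matrices. By a separate
argument we show that the boundedness assumptions can be dropped
altogether, which confirms a conjecture stated by Barbarino.
\end{abstract}

\noindent{\bf AMS Classification: 15A18, 15A42, 47B36}

\section{Introduction and preliminary discussion}\label{sec:intro}

The simplest Jacobi matrix of order $n$ is
\[
J_n^0=\left[\begin{array}{cccc}
0&1&&\\ 1&0&\ddots&\\ &\ddots&\ddots&1\\ &&1&0
\end{array}\right].
\]
Its eigenvalues are $2\cos(j\pi/(n+1))$, $j=1,\ldots,n$. They lie in
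$[-2,2]$, and the mean of a continuous function $F$ over them is a Riemann
sum, so that
\begin{equation}\label{free}
\lim_{n\to\infty}\frac1n\sum_{j=1}^nF\bigl(\lambda_j(J_n^0)\bigr)
=\frac1{2\pi}\int_{-\pi}^{\pi}F(2\cos t)\,dt.
\end{equation}
Golinskii and Serra-Capizzano \cite{GS} showed that this picture survives
complex perturbations of the entries, and they derived this from a theorem
on general Hermitian matrices. Our purpose is to prove that theorem as
simply as we can.

We keep the terminology of \cite{GS}. In a matrix sequence $\{A_n\}$ the
matrix $A_n$ has order $n$, and eigenvalues are counted with algebraic
multiplicity. For $F$ in the space $\mathcal C_0(\C)$ of continuous
functions with compact support, put
\[
\Sigma_\lambda(F,A_n)=\frac1n\sum_{j=1}^nF\bigl(\lambda_j(A_n)\bigr).
\]

\begin{definition}
Let $\theta:G\to\C$ be measurable, where $G\subset\R^q$ has Lebesgue
measure $0<m(G)<\infty$. We say that $\{A_n\}$ is {\em distributed as}
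$\theta$, and write $\{A_n\}\sim_\lambda(\theta,G)$, if
\[
\lim_{n\to\infty}\Sigma_\lambda(F,A_n)=\frac1{m(G)}\int_GF(\theta(t))\,dt
\qquad\text{for all }F\in\mathcal C_0(\C).
\]
We call $\{A_n\}$ and $\{B_n\}$ {\em equally distributed} if
$\Sigma_\lambda(F,A_n)-\Sigma_\lambda(F,B_n)\to0$ for all such $F$.
\end{definition}

\begin{definition}
For a nonempty closed set $E\subset\C$, let $D(E,\varepsilon)$ be its open
$\varepsilon$-neighborhood, and let $q_\varepsilon(A,E)$ count the
eigenvalues of $A$ outside $D(E,\varepsilon)$. The sequence $\{A_n\}$ is
{\em weakly clustered} at $E$ if $q_\varepsilon(A_n,E)=o(n)$ for each
$\varepsilon>0$. It is {\em strongly clustered} at $E$ if
$q_\varepsilon(A_n,E)=O(1)$ for each $\varepsilon>0$.
\end{definition}

The operator norm $\|X\|$ is the largest singular value of $X$, and the
trace norm $\|X\|_1$ is the sum of the singular values. The sum of their
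squares is $\|X\|_2^2=\sum_{j,l}|x_{jl}|^2$. Hence
\begin{equation}\label{norms}
\|X\|_2^2\le\|X\|\,\|X\|_1\le\|X\|_1^2.
\end{equation}

Let $A_n=B_n+C_n$ with $B_n$ Hermitian. Two kinds of perturbation are
treated in \cite{GS}.

\smallskip\noindent
(i) $\|C_n\|_1=o(n)$, with $\|B_n\|$ and $\|C_n\|$ bounded. Then $\{A_n\}$
inherits the distribution of $\{B_n\}$, and with it a weak cluster and a
set of attracting points. This is the main theorem,
\cite[Theorem 3.4]{GS}.

\smallskip\noindent
(ii) $\|C_n\|_1=O(1)$, with $\|A_n\|$ bounded. Then $\{A_n\}$ inherits any
strong cluster of $\{B_n\}$ which is a finite union of compact intervals
\cite[Theorems 3.5 and 3.6]{GS}.

\smallskip
The original proof of (i) compares the traces of powers. It locates the
spectrum with the Ky Fan--Mirsky and Lidskii--Mirsky--Wielandt theorems,
and reaches continuous test functions through Mergelyan's theorem. Two
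further arguments give (ii).

The shortest route we know in the literature goes through Kahan's
inequality \cite{Kahan}: if $B$ is Hermitian, the eigenvalues can be
matched so that
\begin{equation}\label{kahan}
\sum_{j=1}^n|\lambda_j(B+C)-\lambda_j(B)|^2\le2\|C\|_2^2.
\end{equation}
O'Rourke and Wood \cite{OW} used it to preserve the limit laws of certain
random matrices when $\|C_n\|_2^2=o(n)$. Barbarino and Serra-Capizzano
\cite{BS} proved the general distribution theorem under this last condition
alone. Inequality \eqref{kahan} is obtained by combining the Schur form
with the Hoffman--Wielandt theorem \cite{HW}; see also \cite{XZ}. That
theorem in turn extracts a permutation from a doubly stochastic matrix, by
Birkhoff's theorem or by a rearrangement argument.

Our observation is that the permutation is never needed. Both (i) and (ii)
concern sums over the whole spectrum, and such sums can be compared
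directly through the squared moduli of the entries of one unitary matrix.
The Hoffman--Wielandt theorem then drops out, and nothing has to replace
it. The ingredients that remain are classical. The estimate in the Schur
basis goes back to Kahan, and the weights are those with which Hoffman and
Wielandt begin; they are also familiar from Lipschitz estimates in the
Hilbert--Schmidt norm. The quadratic bound on the test function is the
device of Korovkin's theorem \cite{Kor}. What we contribute to (i) and (ii)
is the shorter proof, and we claim no priority for the weakening of the
hypothesis to $\|C_n\|_2^2=o(n)$.

Section \ref{sec:cluster} deduces clustering and attraction from
distribution, and Section \ref{sec:main} proves (i) and (ii). These two
sections form the complete proof. Section \ref{sec:periodic} applies it to
periodic Jacobi matrices. Section \ref{sec:further} and the Appendix, which
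are not used earlier, remove both boundedness assumptions from (i).

\section{Clustering and attracting}\label{sec:cluster}

Attach to $\theta$ the probability measure
$\mu(X)=m(\theta^{-1}(X))/m(G)$ on $\C$. Then
$\{A_n\}\sim_\lambda(\theta,G)$ says that
$\Sigma_\lambda(F,A_n)\to\int F\,d\mu$ for all $F\in\mathcal C_0(\C)$.

\begin{definition}
The {\em essential range} $S(\theta)$ is the support of $\mu$. A point $s$
{\em strongly attracts $\{A_n\}$ with infinite order} if, for each fixed
$j$, the $j$-th nearest eigenvalue of $A_n$ to $s$ tends to $s$.
Equivalently, the number of eigenvalues of $A_n$ in any fixed open disk
centered at $s$ tends to infinity.
\end{definition}

The following standard facts (compare \cite[Theorem 2.4]{GS}) are instances
of one inequality.

\begin{proposition}\label{prop}
If $\{A_n\}\sim_\lambda(\theta,G)$, then $\{A_n\}$ is weakly clustered at
$S(\theta)$, and every point of $S(\theta)$ strongly attracts $\{A_n\}$
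with infinite order. If moreover $A_n$ is Hermitian for large $n$, then
$\theta$ is real almost everywhere.
\end{proposition}

\begin{proof}
The indicator of an open set $\Omega\subset\C$ is the increasing limit of
nonnegative functions in $\mathcal C_0(\C)$. Testing with these functions
gives
\[
\liminf_{n\to\infty}\frac{\#\{j:\lambda_j(A_n)\in\Omega\}}n\ge\mu(\Omega).
\]
For the first claim take $\Omega=D(S(\theta),\varepsilon)$, which has
measure $1$. For the second take a disk centered at a point of $S(\theta)$,
which has positive measure. For the third take $\Omega=\C\setminus\R$,
where the left side is zero.
\end{proof}

\section{Complex perturbations of Hermitian matrix sequences}
\label{sec:main}

All the linear algebra is in the following lemma.

\begin{lemma}\label{key}
Let $A=B+C$ with $B$ Hermitian. Let $\lambda_1,\ldots,\lambda_n$ and
$\beta_1,\ldots,\beta_n$ be the eigenvalues of $A$ and of $B$. There are
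weights $w_{jl}\ge0$, with all row sums and all column sums equal to $1$,
such that
\begin{equation}\label{weights}
\sum_{j,l}w_{jl}\,|\lambda_j-\beta_l|^2\le2\|C\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
By Schur's theorem we may apply a unitary similarity to all three matrices
and assume that $A$ is upper triangular, with diagonal part
$\Lambda=\diag(\lambda_j)$. On and below the diagonal, $B-\Lambda$ agrees
with $B-A=-C$. Its entries above the diagonal are the conjugates of those
below, since $B$ is Hermitian. Hence $\|B-\Lambda\|_2^2\le2\|C\|_2^2$.

Let $U=(u_{jl})$ be unitary with $BU=U\diag(\beta_l)$, and put
$w_{jl}=|u_{jl}|^2$. The $(j,l)$ entry of $(B-\Lambda)U$ is
$(\beta_l-\lambda_j)u_{jl}$. So the sum in \eqref{weights} equals
$\|(B-\Lambda)U\|_2^2=\|B-\Lambda\|_2^2$.
\end{proof}

Here is the main theorem. By \eqref{norms}, its hypothesis on $C_n$ holds
whenever $\|C_n\|=O(1)$ and $\|C_n\|_1=o(n)$, so it contains
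\cite[Theorem 3.4]{GS} in full.

\begin{theorem}\label{main}
Let $A_n=B_n+C_n$, where $B_n$ is Hermitian for large $n$ and
$\|C_n\|_2^2=o(n)$. Then $\{A_n\}$ and $\{B_n\}$ are equally distributed.
If $\{B_n\}\sim_\lambda(\theta,G)$, then $\theta$ is real almost
everywhere, $\{A_n\}\sim_\lambda(\theta,G)$, the sequence $\{A_n\}$ is
weakly clustered at $S(\theta)$, and every point of $S(\theta)$ strongly
attracts it with infinite order.
\end{theorem}

\begin{proof}
Fix $F\in\mathcal C_0(\C)$ and $\delta>0$. Choose $\eta>0$ so that
$|F(z)-F(x)|\le\delta$ when $|z-x|\le\eta$. With $K=2\sup|F|/\eta^2$ we
have
\[
|F(z)-F(x)|\le\delta+K|z-x|^2\qquad\text{for all }z,x\in\C.
\]
The weights of Lemma \ref{key} for $A_n$ and $B_n$ now give
\[
\bigl|\Sigma_\lambda(F,A_n)-\Sigma_\lambda(F,B_n)\bigr|
=\frac1n\Bigl|\sum_{j,l}w_{jl}\bigl(F(\lambda_j)-F(\beta_l)\bigr)\Bigr|
\le\delta+\frac{2K\|C_n\|_2^2}{n}.
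\]
Let $n\to\infty$ and then $\delta\to0$. The remaining claims follow from
Proposition \ref{prop}, applied to $\{B_n\}$ and to $\{A_n\}$.
\end{proof}

Strong clustering comes from the same weights. Since
$\|C_n\|_2\le\|C_n\|_1$, the next result contains
\cite[Theorems 3.5 and 3.6]{GS}.

\begin{theorem}\label{strong}
Let $A_n=B_n+C_n$, where $B_n$ is Hermitian for large $n$ and
$\|C_n\|_2=O(1)$. If $\{B_n\}$ is strongly clustered at a nonempty closed
set $E$, then so is $\{A_n\}$.
\end{theorem}

\begin{proof}
Let $\chi_\varepsilon$ be the indicator of $\C\setminus D(E,\varepsilon)$.
If $\lambda\notin D(E,2\varepsilon)$ and $\beta\in D(E,\varepsilon)$, then
$|\lambda-\beta|>\varepsilon$. Therefore
\[
\chi_{2\varepsilon}(\lambda_j)\le\chi_\varepsilon(\beta_l)
+\varepsilon^{-2}|\lambda_j-\beta_l|^2 .
\]
Multiplying by $w_{jl}$ and summing, we get
$q_{2\varepsilon}(A_n,E)\le q_\varepsilon(B_n,E)
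+2\varepsilon^{-2}\|C_n\|_2^2$.
\end{proof}

We return to Jacobi matrices. Let $A_n$ be the leading $n\times n$ block of
\begin{equation}\label{jacobi}
A_\infty=\left[\begin{array}{cccc}
b_0&c_1&&\\ a_1&b_1&c_2&\\ &a_2&b_2&\ddots\\ &&\ddots&\ddots
\end{array}\right],\qquad a_j,b_j,c_j\in\C.
\end{equation}

\begin{corollary}\label{cor}
Put $d_j=|a_j-1|+|b_{j-1}|+|c_j-1|$. If $\sum_{j\le n}d_j^2=o(n)$, then
$\{A_n\}\sim_\lambda(2\cos t,[-\pi,\pi])$, the interval $[-2,2]$ is a weak
cluster, and each of its points strongly attracts $\{A_n\}$ with infinite
order. If $\sum_jd_j^2<\infty$, the cluster is strong.
\end{corollary}

\begin{proof}
We have $\|A_n-J_n^0\|_2^2\le\sum_{j\le n}d_j^2$. Apply Theorems \ref{main}
and \ref{strong} with $B_n=J_n^0$, using \eqref{free}.
\end{proof}

The first hypothesis holds if $d_j$ is bounded and $\sum_{j\le n}d_j=o(n)$.
The second holds if $\sum_jd_j<\infty$. These are the cases of
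\cite[Corollaries 3.7 and 3.8]{GS}. Because $\|\cdot\|_2$ is computed from
the entries, no comparison of the trace norm with an entrywise norm is
required.

\section{Periodic backgrounds: the block case}\label{sec:periodic}

Let $J_\infty^{(0)}$ be the matrix \eqref{jacobi} with real $k$-periodic
entries $a_j^{(0)}=c_j^{(0)}$ and $b_j^{(0)}$, and let $J_n^{(0)}$ be its
leading blocks. Let $Q$ be the $k\times k$ matrix with $a_k^{(0)}$ in the
upper right corner and zeros elsewhere. Then $J_\infty^{(0)}$ is block
tridiagonal, with $J_k^{(0)}$ on the diagonal, $Q$ below it and $Q^*$ above
it. Its symbol is the Hermitian matrix
\[
\theta(t)=J_k^{(0)}+e^{it}Q+e^{-it}Q^*,\qquad t\in[-\pi,\pi].
\]
Distribution as $\theta$ means that
\[
\Sigma_\lambda(F,A_n)\to\frac1{2\pi k}\int_{-\pi}^{\pi}
\sum_{j=1}^kF\bigl(\lambda_j(\theta(t))\bigr)\,dt,
\qquad F\in\mathcal C_0(\C).
\]
This is ordinary distribution as the scalar function obtained by placing
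the $k$ ordered eigenvalues of $\theta$ on $k$ adjacent intervals of length
$2\pi$, so the previous sections apply. These eigenvalues are continuous in
$t$, and the essential range $S(\theta)$ is the union of their ranges.

\begin{theorem}\label{periodic}
Let $A_n$ be the leading blocks of \eqref{jacobi}, and put
\[
d_j=|a_j-a_j^{(0)}|+|b_{j-1}-b_{j-1}^{(0)}|+|c_j-a_j^{(0)}|.
\]
If $\sum_{j\le n}d_j^2=o(n)$, then $\{A_n\}$ is distributed as $\theta$,
the set $S(\theta)$ is a weak cluster, and each of its points strongly
attracts $\{A_n\}$ with infinite order. If $\sum_jd_j^2<\infty$, the
cluster is strong.
\end{theorem}

\begin{proof}
Let $p=\lfloor n/k\rfloor$, let $Z$ be the downward cyclic shift of order
$p$, and set
\[
B_n=\bigl(I_p\otimes J_k^{(0)}+Z\otimes Q+Z^*\otimes Q^*\bigr)
\oplus0_{n-kp}.
\]
Diagonalizing $Z$ shows that the spectrum of $B_n$ consists of $n-kp<k$
zeros and the eigenvalues of $\theta(2\pi r/p)$, $r=1,\ldots,p$, where
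$\theta$ is extended periodically. So $\{B_n\}$ is strongly clustered at
$S(\theta)$ and, by Riemann sums, distributed as $\theta$. The matrix
$B_n-J_n^{(0)}$ has boundedly many nonzero entries, all uniformly bounded.
Thus $\|A_n-B_n\|_2\le(\sum_{j\le n}d_j^2)^{1/2}+O(1)$, and Theorems
\ref{main} and \ref{strong} apply.
\end{proof}

\section{Concluding remarks and a further generalization}
\label{sec:further}

In deducing (i) we used the bound on $\|C_n\|$ only to pass from
$\|C_n\|_1=o(n)$ to $\|C_n\|_2^2=o(n)$. Conjecture 1 of Barbarino
\cite{Barb}, suggested by the experiments in \cite{BS}, asserts that no
such bound is needed. We have not found a proof in the literature. One is
obtained by keeping the Schur basis and replacing the entrywise estimate
of Lemma \ref{key} by a classical weak type estimate, proved in the
Appendix.

We use two consequences of Weyl's inequalities
\cite[Section III.2]{Bhatia} for Hermitian matrices $X$ and $Y$. Their
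ordered eigenvalues differ by at most $\|X-Y\|$. Their counting functions
$\nu_X(x)=\#\{j:\lambda_j(X)\le x\}$ and $\nu_Y(x)$ differ by at most
$\rank(X-Y)$.

\begin{theorem}\label{unbounded}
Theorem \ref{main} remains true when $\|C_n\|_2^2=o(n)$ is replaced by
$\|C_n\|_1=o(n)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop} it suffices to prove equal distribution, and by
uniform approximation we may take $F$ smooth with compact support. Let $L$
be its Lipschitz constant on $\C$, and let $V=\int_\R|F'(x)|\,dx$, the
derivative being taken along $\R$. Drop the index $n$ and assume again that
$A$ is upper triangular with diagonal part $\Lambda$.

Let $\tau(C)$ be the lower triangular part of $C$ with the diagonal halved.
Comparing the entries of two Hermitian matrices on and below the diagonal,
we find
\[
\Ree\Lambda=B+\tau(C)+\tau(C)^*.
\]
For $\delta>0$, Lemma \ref{weak} therefore gives
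$\Ree\Lambda=B+H+H'$, with $H$ and $H'$ Hermitian, $\|H\|\le24\delta$ and
$\rank H'\le4\|C\|_1/\delta$.

We follow $\Sigma_\lambda(F,\cdot)$ from $B$ to $\Lambda$. Adding $H$
changes it by at most $24L\delta$. Adding $H'$ changes it by at most
$V\rank(H')/n$, because
$\Sigma_\lambda(F,X)=-\frac1n\int_\R F'(x)\nu_X(x)\,dx$ for Hermitian $X$.
Replacing $\Ree\Lambda$ by $\Lambda$ changes it by at most $L\|C\|_1/n$,
because $\sum_j|\Imm\lambda_j|=\sum_j|\Imm c_{jj}|\le\|C\|_1$. Altogether
\[
\bigl|\Sigma_\lambda(F,A_n)-\Sigma_\lambda(F,B_n)\bigr|
\le24L\delta+\Bigl(\frac{4V}{\delta}+L\Bigr)\frac{\|C_n\|_1}{n}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

Since $\|C_n\|_1\le\sqrt n\,\|C_n\|_2$, this theorem contains Theorem
\ref{main}. The example $C_n=\varepsilon I$ shows that $o(n)$ cannot be
replaced by $O(n)$. The choice $B_n=\Ree A_n$, $C_n=i\Imm A_n$ settles
Conjecture 2 of \cite{Barb} as well: if $\|\Imm A_n\|_1=o(n)$, then
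$\{A_n\}$ and $\{\Ree A_n\}$ are equally distributed. Here
$\Ree X=(X+X^*)/2$ and $\Imm X=(X-X^*)/(2i)$.

Finally, $\|X\|_1\le\sum_{j,l}|x_{jl}|$ by the triangle inequality. So the
conclusions on distribution, weak clustering and attraction in Corollary
\ref{cor} and Theorem \ref{periodic} hold under the Ces\`aro condition
$\sum_{j\le n}d_j=o(n)$ alone, even for unbounded entries.

\section{Appendix. Triangular truncation and the trace norm}

The lemma below is the weak type $(1,1)$ bound for triangular truncation,
which goes back to Matsaev; see \cite{GK}. We include an elementary proof.
The reduction to positive matrices imitates a standard proof of
Kolmogorov's theorem on conjugate functions; compare \cite{Ran}.

\begin{lemma}\label{weak}
Let $\tau(X)$ be the lower triangular part of a square matrix $X$ with the
diagonal halved. For every $\delta>0$ we can write $\tau(X)=N+R$, with
$\|N\|\le12\delta$ and $\rank R\le2\|X\|_1/\delta$.
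\end{lemma}

\begin{proof}
First let $P=(p_{jl})$ be positive semidefinite, and put
$Y=I+\tau(P)/\delta$. Then $\Ree Y=I+P/(2\delta)\ge I$, so $\|Yv\|\ge\|v\|$
for all $v$, and every singular value of $Y$ is at least $1$. Suppose that
exactly $r$ of them exceed $2$. As $Y$ is triangular,
\[
2^r\le|\det Y|=\prod_j\Bigl(1+\frac{p_{jj}}{2\delta}\Bigr)
\le\exp\Bigl(\frac{\tr P}{2\delta}\Bigr),
\]
whence $r\le\tr P/\delta$. The singular value decomposition splits $Y$ into
a matrix of norm at most $2$ and a matrix of rank $r$. So
$\tau(P)=\delta(Y-I)$ is the sum of a matrix of norm at most $3\delta$ and
a matrix of rank at most $\tr P/\delta$.

In general, splitting $\Ree X$ and $\Imm X$ into positive and negative
parts gives $X=P_1-P_2+iP_3-iP_4$, with $P_s\ge0$ and
\[
\sum_s\tr P_s=\|\Ree X\|_1+\|\Imm X\|_1\le2\|X\|_1.
\]
Since $\tau$ is linear, we may add the four decompositions.
\end{proof}

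\end{document}
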